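\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Order types with isomorphic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06A05; Secondary: 03E04, 06F15, 20M14}
\keywords{Order types, lexicographic products, cuts, cofinality, Arf monoids, left-ordered groups}

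\begin{abstract}
We prove that the sets $\{n:X^n\cong Y^n\}$, for linear orders $X$ and $Y$, are exactly the Arf submonoids of $\bbN$. In particular two orders can have isomorphic squares and non-isomorphic cubes, or the reverse. This answers two questions of Sierpi\'nski from 1958. We also show that the positive cone of every left-ordered group embeds in the multiplicative semigroup of order types, and that no nontrivial group does.
\end{abstract}

\maketitle

\section{Introduction}

Sierpi\'nski \cite{Si58} asked for three examples concerning powers of linear orders. The first is an order isomorphic to its cube but not to its square. The second is a pair of orders with isomorphic squares and non-isomorphic cubes, and the third is a pair with isomorphic cubes and non-isomorphic squares. Ervin \cite{Er17} proved that the first does not exist and listed the other two problems as open. We know of no later solution.

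We show that both pairs exist, and determine all the possibilities. Throughout, $XY$ is $X\times Y$ ordered lexicographically, and $X^0$ is a point. We work in ZFC.

\begin{theorem}\label{main}
1) For $S\subseteq\bbN$ the following are equivalent:
\begin{enumerate}
\item[(A)] $S=\{n:X^n\cong Y^n\}$ for some linear orders $X,Y$;
\item[(B)] $0\in S$, and $a+b-c\in S$ whenever $a,b,c\in S$ and $c\le\min(a,b)$.
\end{enumerate}
2) In particular, for each $d\ge1$ there are $X,Y$ such that $X^n\cong Y^n$ iff $d$ divides $n$.
\end{theorem}

Sierpi\'nski's pairs are obtained with $d=2$ and $d=3$. Sets satisfying (B) are called \emph{Arf monoids}, see \cite{RGGB04}; a less regular example is $\{0,5,8,10,11,12,\dots\}$. The implication from (A) to (B) holds in every monoid, so the theorem says that order types obey no further law of this kind.

Ervin also asked which semigroups embed in the semigroup of order types. The same construction supplies a large class of them, and a separate argument sets a limit.

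\begin{theorem}\label{cones}
1) Let $G$ be a left-ordered group. There are pairwise non-isomorphic infinite linear orders $L_g$, for $g>1$ in $G$, such that $L_gL_h\cong L_{gh}$.

\noindent
2) A set of order types which is a group under multiplication has only one element.
\end{theorem}

For finite cyclic groups, part (2) is the theorem of \cite{Er17}.

Non-isomorphic orders with isomorphic squares go back to Davis and Sierpi\'nski \cite{DS52}; in their example the higher powers are isomorphic as well. The closest earlier construction is in \cite{Er19}, where Ervin finds non-isomorphic orders dividing each other on both sides. From \cite{Er17,Er19} we take the idea of replacing the points of a sequence space by orders depending only on their tails, so that a factor on the left can be traded for a factor on the right. The difficulty here is to prevent unwanted isomorphisms in a product of several such orders.

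For this we distinguish cuts by their cofinalities, an idea taken from Shelah's construction of symmetrically complete real closed fields \cite{Sh757}. There, cuts which correspond under definable monotone maps are dependent, and a maximal independent family of cuts can be realized without interference between its members. Cofinalities control which cuts can correspond, and the depth of the field bounds the length of the construction. Translations by a group play a role here loosely resembling that of the definable maps. Our steps are:
\begin{enumerate}
\item[(a)] our orders consist of ordinal-valued functions on a linear order of positions, and a cut of the positions together with a germ on its left describes a cut which has to be filled;
\item[(b)] two such germs are dependent if a translation carries one to the other;
\item[(c)] we fill the members of a maximal independent family in pairwise different ways, and transport the fillings by translation, which gives the isomorphisms we want;
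\item[(d)] we give different cofinalities to the ends of intervals of different kinds, so that the coarser structure can be read even where the finer one is absorbed;
\item[(e)] an unwanted isomorphism then yields a chain of positions of every ordinal length, which is impossible.
\end{enumerate}
No theorem of \cite{Sh757} is needed. Sections 2 and 3 contain the tools, \S4 proves \ref{main} and \ref{cones}(1), and \S6 proves \ref{cones}(2).

\section{Discrete orders}

\begin{notation}\label{not}
1) $\kappa$ is an infinite cardinal and $\nu=(2^\kappa)^+$. So $\nu$ is regular and $\nu^\kappa=\nu$.

\noindent
2) The \emph{colour} $\pi(i)$ of an ordinal $i$ is defined by $i=\nu\cdot j+\pi(i)$ and $\pi(i)<\nu$. If $\mu\ge\nu$ is regular and $\gamma<\nu$, then unboundedly many $i<\mu$ have as colour a limit ordinal above $\gamma$.

\noindent
3) For ordinal-valued functions $x,y$, we say that $x$ \emph{beats} $y$ at $\sigma$ if $\pi(x(\sigma))$ is a limit ordinal greater than $\pi(y(\sigma))$.
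\end{notation}

\subsection{Cuts}

\begin{definition}
1) A \emph{cut} of a linear order is a partition $C=(C^-,C^+)$ into nonempty sets with $C^-<C^+$. It is a \emph{jump} if $C^-$ has a last element and $C^+$ a first. It is a \emph{Dedekind cut} if neither exists.

\noindent
2) A linear order is \emph{discrete} if each element other than a last one has an immediate successor, and each element other than a first one has an immediate predecessor. Every cut is then a jump or a Dedekind cut.

\noindent
3) Let $D$ be a nonempty initial segment with no last element. A \emph{germ} at $D$ is a class of functions from nonempty final segments of $D$ to $\nu$, two functions being identified if they agree on such a segment. A germ at a Dedekind cut $C$ is a germ at $C^-$.
\end{definition}

For the rest of this section $G$ is a left-ordered group, so $g<h$ implies $kg<kh$, and $|G|\le\kappa$. Let $R_G=G\times\bbZ$, ordered lexicographically. This order is discrete, and $G$ acts on it by $g(h,m)=(gh,m)$, preserving the order. So $G$ acts on functions, by $(gx)(\sigma)=x(g^{-1}\sigma)$, and on germs. There are at most $\nu^\kappa=\nu$ germs in all.

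\subsection{Independent cuts}

Two members of a $G$-set are \emph{dependent} if they lie in the same orbit. So a maximal independent family is a set of representatives for the orbits.

\begin{lemma}\label{basic}
There is a $G$-invariant set $\cB$ of functions $R_G\to\nu$, which we call \emph{basic}, such that:
\begin{enumerate}
\item[(a)] all values of basic functions are successor ordinals;
\item[(b)] distinct basic functions differ at every point;
\item[(c)] if $\cP$ is a $G$-set, $|\cP|\le\nu$, and $\rho:\cP\to\nu$ is $G$-invariant, then there is an equivariant injection $\Psi:\cP\to\cB$ such that all values of $\Psi(p)$ exceed $\rho(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each subgroup $N\le G$ and each $i<\nu$, choose an injection from $\{Nh:h\in G\}$ into the successor ordinals below $\nu$. Do this so that all the ranges are pairwise disjoint. Let $\beta_{N,i}(h,m)$ be the value assigned to $Nh$, and let $\cB$ be the set of all $g\beta_{N,i}$. The functions $g\beta_{N,i}$ and $g'\beta_{N,i}$ agree at a given point iff $gN=g'N$. This proves (b), and shows that $\beta_{N,i}$ has stabilizer $N$.

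For (c), list a maximal independent family in $\cP$ in order type at most $\nu$. Given its next member $p$, with stabilizer $N$, choose an unused $i$ such that the range of $\beta_{N,i}$ lies above $\rho(p)$. Fewer than $\nu$ indices are excluded, because the ranges are disjoint. Put $\Psi(gp)=g\beta_{N,i}$.
\end{proof}

\begin{proposition}\label{rule}
There is an equivariant map $\Phi$ from the germs at Dedekind cuts of $R_G$ to $\cB$ such that:
\begin{enumerate}
\item[(a)] if $p$ is a germ of a basic function $\beta$, then $\Phi(p)=\beta$;
\item[(b)] if $p,q$ are the germs of $\pi\circ x$ and $\pi\circ y$ at $C$, and $x$ beats $y$ cofinally often in $C^-$, then $\Phi(p)\ne\Phi(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On germs of basic functions define $\Phi$ by (a), which is unambiguous by \ref{basic}(b). On the other germs let $\Phi$ be given by \ref{basic}(c), where $\rho(p)$ is the least ordinal bounding the range of some representative of $p$.

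In (b) we have $p\ne q$, and $p$ is not the germ of a basic function, by \ref{basic}(a). If $q$ is not one either, use injectivity. Otherwise, for all sufficiently large $\sigma\in C^-$ at which $x$ beats $y$,
\[
\Phi(q)(\sigma)=\pi(y(\sigma))<\pi(x(\sigma))\le\rho(p)<\Phi(p)(\sigma).\qedhere
\]
\end{proof}

\begin{definition}
An ordinal-valued function $x$ on a convex set $I\subseteq R_G$ is \emph{lawful} if the following holds for every Dedekind cut $C$ of $R_G$ both of whose sides meet $I$: if $p$ is the germ of $\pi\circ x$ at $C$, then $x$ agrees with $\Phi(p)$ on a nonempty initial segment of $C^+$.
\end{definition}

\begin{observation}\label{law}
1) Basic functions are lawful. Translates of lawful functions are lawful, and so are their restrictions to convex sets.

\noindent
2) If $I$ is split in two at a jump, then $x$ is lawful iff both parts of $x$ are.

\noindent
3) A lawful function on a nonempty set $I$ extends lawfully to all points above $I$, with new values below $\nu$.

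\noindent
4) Two distinct lawful functions on $I$ have a first point of difference, provided that $I$ has a first element or that they agree on a nonempty initial segment of $I$.
\end{observation}

\begin{proof}
Parts (1) and (2) follow from the definitions. For (3), if $I$ has a last element, continue by any basic function. If $I$ ends at a Dedekind cut, with colour germ $p$, continue by $\Phi(p)$. For (4), the largest initial segment on which the functions agree cannot end at a Dedekind cut, since both continue by the same $\Phi(p)$.
\end{proof}

\section{Towers and depth}

Let $\Gamma$ be a linear order. Let $L$ be a nonempty set of ordinal-valued functions on $\Gamma$, any two of which have a first point of difference, and order $L$ lexicographically. For $\sigma\in\Gamma$, a \emph{$\sigma$-node} is a class of the relation ``agree at all points below $\sigma$''. Nodes are convex. For a $\sigma$-node $N$ put $N(i)=\{x\in N:x(\sigma)=i\}$.

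\begin{definition}\label{tower}
Let $R\subseteq\Gamma$, and let $\mu_\sigma\ge\nu$ be a regular cardinal for each $\sigma\in R$. We consider $\sigma$-nodes only for $\sigma\in R$, and write $\sigma^+$ for the successor of $\sigma$ in $R$. We call $(L,R)$ a \emph{tower} when:
\begin{enumerate}
\item[(a)] $\Gamma$ has a last element, this element is in $R$, and $R$ is discrete;
\item[(b)] for each $\sigma$-node $N$ we have $\{x(\sigma):x\in N\}=\mu_\sigma$;
\item[(c)] if $N$ is a $\sigma$-node and $\sigma$ is not last, each $N(i)$ is a union of fewer than $\mu_\sigma$ $\sigma^+$-nodes;
\item[(d)] every decreasing sequence of nodes, of any ordinal length, has nonempty intersection;
\item[(e)] if $C$ is a Dedekind cut of $R$, and $x\in L$ beats $y\in L$ cofinally often in $C^-$, then there are $\tau_0<\tau$ in $C^+$ such that $x(\tau_0)\ne0$, $x(\tau)\ne y(\tau)$, and $\tau^+$ is the immediate successor of $\tau$ in $\Gamma$.
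\end{enumerate}
\end{definition}

Fix a tower. By (b), every $\sigma$-node has cofinality $\mu_\sigma$.

\begin{lemma}\label{step}
Let $N,N'$ be $\sigma$-nodes, and let $f$ be an order embedding of a nonempty final segment of $N$ onto a non-cofinal subset of $N'$. Then $\sigma$ is not last, and there is a $\sigma^+$-node $U\subseteq\operatorname{dom}f$ such that:
\begin{enumerate}
\item[(a)] $f(U)$ is a non-cofinal subset of a $\sigma^+$-node;
\item[(b)] the members of $U$ beat the members of $f(U)$ at $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ were last, both nodes would have order type $\mu_\sigma$, and there would be no such $f$. So $\sigma$ is not last. By \ref{tower}(b),(c) and regularity, the range of $f$ meets fewer than $\mu_\sigma$ $\sigma^+$-nodes. As $N$ has cofinality $\mu_\sigma$, a final segment of $N$ is mapped into a single $\sigma^+$-node $U'$.

The members of $U'$ have a common value $j$ at $\sigma$. Choose $i$ so that $N(i)$ lies in this final segment and $\pi(i)$ is a limit ordinal above $\pi(j)$. Let $U$ be any $\sigma^+$-node in $N(i)$. Then $f(U)$ lies below $f(N(i+1))\subseteq U'$.
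\end{proof}

\begin{proposition}\label{rigid}
In a tower, no $\sigma$-node is isomorphic to a convex, non-cofinal subset of a $\sigma$-node.
\end{proposition}

\begin{proof}
Suppose that $f$ is such an isomorphism. Call $J\subseteq\operatorname{dom}f$ a \emph{$\tau$-defect} if one of the sets $J,f(J)$ is a $\tau^+$-node, the other is a non-cofinal subset of a $\tau^+$-node, and the members of the former beat those of the latter at $\tau$. This notion is symmetric in $f$ and $f^{-1}$. Defects are convex, since the domain and range of $f$ are convex.

We choose $\sigma_\xi$-defects $J_\xi$ for all $\xi<|R|^+$, with $J_\xi$ decreasing and $\sigma_\xi$ strictly increasing. This exceeds the depth of $R$, that is, the lengths of its increasing sequences, and so gives a contradiction. Lemma \ref{step}, applied to $f$ or $f^{-1}$, provides $J_0$ and provides $J_{\xi+1}$ from $J_\xi$.

Let $\delta$ be a limit ordinal. By symmetry, assume that for cofinally many $\xi<\delta$ it is $J_\xi$ which is the node in the definition of a defect. Then $F=\bigcap_{\xi<\delta}J_\xi$ is nonempty by \ref{tower}(d). Let $C^-$ be the initial segment of $R$ generated by $\{\sigma_\xi:\xi<\delta\}$, and let $C^+=R\setminus C^-$. By \ref{tower}(a), $C$ is a Dedekind cut of $R$. The set $F$ is convex, and is a union of $\tau$-nodes for every $\tau\in C^+$. Each $x\in F$ beats $f(x)$ cofinally often in $C^-$. There are two cases.

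\medskip\noindent
\underline{Case I}: For some $\tau\in C^+$ and some $x<y$ in $F$, exactly one of the pairs $\{x,y\}$ and $\{f(x),f(y)\}$ lies in a single $\tau$-node.

Suppose it is the second pair. Then $[x,y]$ contains a final segment of the $\tau$-node of $x$. This segment is mapped into $[f(x),f(y)]$, which is a non-cofinal subset of a $\tau$-node. By \ref{step} there is a $\tau$-defect inside $[x,y]\subseteq F$, and we take it as $J_\delta$. If it is the first pair, apply the same argument to $f^{-1}$ on $[f(x),f(y)]$.

\medskip\noindent
\underline{Case II}: Not Case I.

We show that this cannot happen. Take $x\in F$, and take $\tau_0<\tau$ from \ref{tower}(e) for $x$ and $f(x)$. Let $N$ and $N'$ be the $\tau$-nodes of $x$ and $f(x)$. Since Case I fails, $f(N)=N'\cap f(F)$.

As $x(\tau_0)\ne0$, clause \ref{tower}(b) gives a point $w$ in the $\tau_0$-node of $x$ which lies below $N$. Then $w\in F$, and $f(w)$ lies below $N'$. Since $f(F)$ is convex, $f$ maps
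\[
\{y\in N:y\le x\}\quad\text{onto}\quad\{y\in N':y\le f(x)\}.
\]
It also preserves, in both directions, the relation of lying in the same $\tau^+$-node. As $\tau^+$ succeeds $\tau$ in $\Gamma$, the $\tau^+$-nodes meeting the two displayed sets have order types $x(\tau)+1$ and $f(x)(\tau)+1$. Hence $x(\tau)=f(x)(\tau)$, contrary to the choice of $\tau$.
\end{proof}

\section{Proof of the Theorems}

\subsection{Positive cones}

\begin{proof}[Proof of \ref{cones}(1)]
Take $\kappa=|G|+\aleph_0$. For $a<b$ in $G$, let $L[a,b)$ be the set of lawful functions from $\{\sigma\in R_G:(a,0)\le\sigma<(b,0)\}$ to $\nu$. By \ref{law} it is an infinite linear order under the lexicographic ordering, and
\[
L[a,b)\,L[b,c)\cong L[a,c),\qquad L[ga,gb)\cong L[a,b).
\]
Put $L_g=L[1,g)$. Then $L_gL_h\cong L[1,g)\,L[g,gh)\cong L_{gh}$.

Each $L[a,1)$ is a tower, with $R=\Gamma$ the domain of its members and all $\mu_\sigma=\nu$. Clauses (a) and (c) are clear, and (b) and (d) follow from \ref{law}(2),(3). Clause (e) follows from \ref{rule}(b) and \ref{basic}(a),(b).

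Let $g\ne h$ be positive, say with $a=g^{-1}<a'=h^{-1}$. The order $L_g\cong L[a,1)$ is a single $(a,0)$-node. Any $(a',0)$-node in it is a convex, non-cofinal copy of $L[a',1)\cong L_h$. So $L_g\not\cong L_h$ by \ref{rigid}.
\end{proof}

\subsection{Arf monoids}

We now prove \ref{main}. Part (2) follows from part (1).

Assume (A), and let $a,b,c$ be as in (B). Then
\[
X^{a+b-c}\cong X^{a-c}Y^b\cong X^{a-c}Y^cY^{b-c}\cong X^aY^{b-c}\cong Y^{a+b-c}.
\]
So (B) holds.

For the rest of the section assume (B). Taking $c=0$ shows that $S$ is closed under addition. If $S=\{0\}$, take orders with one and two points. If $1\in S$, take $X=Y$. Otherwise fix a finite nonempty set $S_0\subseteq S\setminus\{0,1\}$ generating the monoid $S$; every submonoid of $\bbN$ is finitely generated.

\begin{claim}\label{walk}
If $0=t_0,t_1,\dots,t_k=n$ lie in $[0,n]$, and $|t_{i+1}-t_i|\in S$ for all $i<k$, then $n\in S$.
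\end{claim}

\begin{proof}
Take such a sequence with $k$ least, and suppose $k\ge2$. The steps are nonzero and alternate in direction. The first and the last go up, so $k\ge3$. The second step is no longer than the first, and the last but one is no longer than the last. Hence some step of least length $c$ is neither first nor last. Let its neighbours have lengths $a$ and $b$. These three steps can be replaced by one of length $a+b-c\in S$, a contradiction.
\end{proof}

Let $H$ be the $\bbQ$-vector space with basis $\{v_{m,k}:m\in S_0,\ 0<k<m\}$, and put $v_{m,0}=v_{m,m}=0$. Call the pairs $(v_{m,k},v_{m,k+1})$, for $0\le k<m$, \emph{edges}. They form cycles through $0$, one of each length $m\in S_0$.

Let $\Lambda\subseteq H\times H$ be the span of the differences of edges. Its projection to the second coordinate is onto. For a subspace $K\subseteq H$ let
\[
K'=\{a\in H:(a,b)\in\Lambda\text{ for some }b\in K\}.
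\]
Then there is a homomorphism $\psi_K:H/K\to H/K'$ with $\psi_K(b+K)=a+K'$ for all $(a,b)\in\Lambda$. Put $H_0=0$ and $H_{k+1}=H_k'$. These subspaces increase, so $\cK=\{H_k:k\in\bbN\}$ is a finite chain, closed under $K\mapsto K'$.

\begin{claim}\label{linear}
Let $c_0,\dots,c_n=0$ be a walk along edges. If $n\notin S$, then $c_0\notin H_n$.
\end{claim}

\begin{proof}
Suppose $c_0\in H_n$. There are $h_0=c_0,h_1,\dots,h_n=0$ with $(h_t,h_{t+1})\in\Lambda$ for $t<n$. Put $d_t=c_t-h_t$. Then $d_0=d_n=0$, and each $(d_t,d_{t+1})$ is an affine combination of edges.

For an integer $t\in[0,n]$, let $\chi(t)=1$ if $t$ can be reached from $0$ inside $[0,n]$ by steps with lengths in $S$, and let $\chi(t)=0$ otherwise. Then $\chi(0)=1$, and $\chi(n)=0$ by \ref{walk}. For $m\in S_0$ and $s\in\bbZ$ put
\[
\chi_m(s)=\begin{cases}\chi(s)&\text{if }s\in[0,n],\\ \chi(s+m)&\text{if }s+m\in[0,n],\\ 0&\text{otherwise.}\end{cases}
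\]
The first two clauses agree when both apply.

For $0\le t\le n$ there is an affine function $\ell_t:H\to\bbQ$ with $\ell_t(v_{m,k})=\chi_m(t-k)$ for all $m\in S_0$ and $0\le k\le m$. Indeed, the cases $k=0$ and $k=m$ both prescribe $\ell_t(0)=\chi(t)$, and the other $v_{m,k}$ form a basis. Now $\ell_t(a)=\ell_{t+1}(b)$ holds for every edge $(a,b)$, hence for every affine combination of edges. So $\chi(0)=\ell_0(d_0)=\ell_n(d_n)=\chi(n)$, a contradiction.
\end{proof}

We next interleave copies of the construction of \S2, one for each $K\in\cK$. Take $\kappa=\aleph_0$. Identify $H$ with $\bbQ^r$, ordered lexicographically, in such a way that each $K\in\cK$ has the form $\{0\}^j\times\bbQ^{r-j}$. Then $H/K=\bbQ^j$ is an ordered group. We call $R_K=(H/K)\times\bbZ$ the \emph{track} of $K$, and apply \S2 to it. Let $\mu_K$ be the result of taking the successor cardinal of $\nu$ exactly $\dim K$ times. These cardinals are regular, and $\mu_K^{\aleph_0}=\mu_K$ by Hausdorff's formula.

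Let $\Omega$ be the disjoint union of the tracks. To order it, identify $(c,m)\in R_K$ with the sequence $c^\frown\langle-\infty,m\rangle$ if $m<0$, and with $c^\frown\langle+\infty,m\rangle$ if $m\ge0$, and compare these sequences lexicographically. Each track keeps its order, and $H$ acts on $\Omega$ by order-preserving translations. Moreover:
\begin{enumerate}
\item[$(*)_1$] if $m\ne-1$, the points $(c,m)$ and $(c,m+1)$ of $R_K$ are adjacent in $\Omega$; between $(c,-1)$ and $(c,0)$ there are only points of tracks $R_{K_1}$ with $K_1\subsetneq K$.
\end{enumerate}
For $h\in H$, let $\Omega^{<h}$ be the union, over $K\in\cK$, of the sets $\{\sigma\in R_K:\sigma<(h+K,0)\}$. This is an initial segment of $\Omega$, with last element $(h,-1)\in R_{H_0}$. Let $\Omega^{>h}$ be its complement. This partition splits every track at a jump.

The group $H/K$ acts through $\psi_K$ on the germs at the upper end of $R_{K'}$. By \ref{basic}(c), fix an equivariant injection $\Psi_K$ from these germs to the basic functions on $R_K$.

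\begin{definition}\label{Z}
For $n\ge1$ and $a,b\in H$, consider the ordered sum
\[
\Omega^{>a}+\Omega+\dots+\Omega+\Omega^{<b}
\]
with $n+1$ summands. Let $Z_n(a,b)$ be the set of functions $x$ on this sum such that, for every $K\in\cK$:
\begin{enumerate}
\item[(i)] on the track $R_K$ of each summand, $x$ is lawful and has values below $\mu_K$;
\item[(ii)] in each summand but the first, $x$ agrees with $\Psi_K(p)$ on a nonempty initial segment of $R_K$, where $p$ is the germ of $\pi\circ x$ at the upper end of $R_{K'}$ in the preceding summand.
\end{enumerate}
\end{definition}

We record four properties.
\begin{enumerate}
\item[$(*)_2$] Distinct members of $Z_n(a,b)$ have a first point of difference. So $Z_n(a,b)$ is linearly ordered lexicographically.
\end{enumerate}
[Why? Consider the first summand on which they differ. If it is the initial summand, its tracks have first elements. Otherwise the functions agree on an initial segment of each of its tracks, by (ii). Apply \ref{law}(4) to the finitely many tracks.]
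\begin{enumerate}
\item[$(*)_3$] A function on an initial segment of the sum, satisfying (i) and (ii) as far as they concern its domain, extends to a member of $Z_n(a,b)$.
\end{enumerate}
[Why? Complete the summands in order. On a track which has been started, use \ref{law}(3). On any other track, use the basic function prescribed by (ii), or an arbitrary basic function if the track is in the first summand.]
\begin{enumerate}
\item[$(*)_4$] $Z_n(a,b)\,Z_k(b,c)\cong Z_{n+k}(a,c)$.
\end{enumerate}
[Why? Concatenate, and use \ref{law}(2).]
\begin{enumerate}
\item[$(*)_5$] If $(h,h')\in\Lambda$, then $Z_1(a,b)\cong Z_1(a+h,b+h')$.
\end{enumerate}
[Why? Translate the first summand by $h$ and the second by $h'$. This preserves (i). It preserves (ii) because $\psi_K(h'+K)=h+K'$ and $\Psi_K$ is equivariant.]

\medskip
Let $X=Z_1(0,0)$, and let $Y=Z_1(a,b)$ for some edge $(a,b)$. By $(*)_5$, the order type of $Y$ does not depend on the edge. So $(*)_4$ gives
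\begin{enumerate}
\item[$(*)_6$] $X^n\cong Z_n(0,0)$, and $Y^n\cong Z_n(c_0,0)$ for every walk $c_0,\dots,c_n=0$ along edges.
\end{enumerate}
If $n\in S$ is positive, there is such a walk with $c_0=0$, and so $X^n\cong Y^n$. To treat $n\notin S$ we need one more claim.

\begin{claim}\label{istower}
Let $\Gamma$ be the domain of the members of $Z_n(a,0)$. Let $R\subseteq\Gamma$ consist of the track of $H_n$ in the first summand, the track of $H_{n-1}$ in the second, and so on, down to the track of $H_0$ in the last. Put $\mu_\sigma=\mu_K$ for $\sigma$ on the track of $K$. Then $(Z_n(a,0),R)$ is a tower.
\end{claim}

\begin{proof}
We check the clauses of \ref{tower}. Clause (a) is clear, and (d) follows from $(*)_3$.

For (b), a point $\sigma\in R$ is first on its track or has an immediate predecessor on it. So (i) and (ii) allow any value below $\mu_\sigma$ at $\sigma$, whatever the earlier values are. Now apply $(*)_3$.

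For (c), by $(*)_1$ the points between $\sigma$ and $\sigma^+$, if there are any, are countably many and lie on tracks with $\mu_{K_1}<\mu_\sigma$. As $\mu_{K_1}^{\aleph_0}=\mu_{K_1}$, there are fewer than $\mu_\sigma$ ways to assign values to them.

For (e), the cut $C$ lies either inside a track or between two summands. In both cases $x$ and $y$ agree with distinct basic functions on a nonempty initial segment of $C^+$. In the first case this is \ref{rule}(b). In the second, $\pi\circ x$ and $\pi\circ y$ have different germs at the upper end of the track of $H_{k+1}=H_k'$, for the relevant $k$, and $\Psi_{H_k}$ is injective. In this initial segment choose $\tau=(c,m)$ with $m\ne-1$, and any $\tau_0<\tau$. By \ref{basic}(a),(b) and $(*)_1$, they are as required.
\end{proof}

Finally let $n\notin S$. Choose a walk $c_0,\dots,c_n=0$ by going round one of the cycles. Let $a<a'$ be the elements $c_0$ and $0$, listed in increasing order. By \ref{linear} they lie in different cosets of $H_n$. So the point $\sigma=(a+H_n,0)$ of the track of $H_n$ belongs to $\Omega^{>a}\cap\Omega^{<a'}$.

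Consider the tower of \ref{istower}, and take all members of $Z_n(a,0)$ with a given restriction to the part $\Omega^{>a}\cap\Omega^{<a'}$ of the first summand. By \ref{law}(2) they form a convex copy of $Z_n(a',0)$. This copy lies in a single set $N(i)$, where $N$ is a $\sigma$-node. An isomorphism $Z_n(a,0)\cong Z_n(a',0)$ would therefore carry $N$ onto a convex, non-cofinal subset of $N$, contradicting \ref{rigid}. By $(*)_6$ we conclude that $X^n\not\cong Y^n$. This proves Theorem \ref{main}.\qed

\section{Concluding remarks}

For subsemigroups of torsion-free abelian groups, the two parts of \ref{cones} give a complete answer to the embedding question.

\begin{conclusion}
A subsemigroup $S$ of a torsion-free abelian group $A$ embeds in the multiplicative semigroup of order types iff it contains no nontrivial subgroup.
\end{conclusion}

\begin{proof}
The condition is necessary by \ref{cones}(2). If it holds, $S\setminus\{0\}$ is closed under addition. Extend it to a set $P\subseteq A\setminus\{0\}$ which is maximal among those closed under addition.

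Suppose that $g\ne0$ and that neither $g$ nor $-g$ is in $P$. By maximality and torsion-freeness, $p+mg=0=q-ng$ for some $p,q\in P$ and $m,n\ge1$. Then $np+mq=0$, which is impossible. So $P$ is the positive cone of an ordering of $A$. Apply \ref{cones}(1), and send $0$ to the one-point order.
\end{proof}

The orders constructed for \ref{main} have cardinality less than $(2^{\aleph_0})^{+\omega}$. The use of uncountable cofinalities leaves the following open.

\begin{question}
Which sets $\{n:X^n\cong Y^n\}$ occur for countable $X$ and $Y$?
\end{question}

\section{Groups of order types are trivial}

We prove \ref{cones}(2). The use of invariant intervals and of the following theorem of Lindenbaum is modelled on \cite{Er17}.

\begin{fact}[see {\cite[Chapter 1]{Ro82}}]\label{lind}
If $A$ is isomorphic to an initial segment of $B$, and $B$ is isomorphic to a final segment of $A$, then $A\cong B$.
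\end{fact}

In particular, $E\cong U+E+V$ implies $E\cong E+V$.

\begin{lemma}\label{absorb}
If $E+M+E$ is isomorphic to a convex subset of $E$, then $E+M+E\cong E$.
\end{lemma}

\begin{proof}
Write $E\cong U+E+M+E+V$. Applying \ref{lind} to each of the two displayed copies of $E$ gives $E\cong E+M+E+V$ and $E\cong E+V$. Hence $E\cong E+M+E$.
\end{proof}

\begin{proof}[Proof of \ref{cones}(2)]
Let $E$ represent the identity of the group, $X$ any member, and $X'$ its inverse. So $EE\cong E\cong X'X$ and $EX\cong X\cong XE$. We show that $X\cong E$. This is clear if $|E|\le1$, so assume $|E|\ge2$.

Each of $E$ and $X$ contains a convex copy of the other. If $E$ has a first element then so does $X$, and $X\cong XE$ begins with a copy of $E$. The same holds for last elements. Also $E\cong EE$ contains two disjoint convex copies of $E$, so by \ref{absorb} we can fix $D$ with $E\cong E+D+E$.

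Fix an isomorphism $E\to EE$, and let $p:E\to E$ be its first coordinate, a weakly increasing surjection. For $x\in E$ let $I_0=\{x\}$, let $I_{n+1}$ be the convex hull of $I_n\cup p(I_n)\cup p^{-1}(I_n)$, and let $I(x)=\bigcup_nI_n$. This is the least convex set $I$ containing $x$ with $p^{-1}(I)=I$. The parts of $E$ below and above such a set are also their own preimages. Hence the sets $I(x)$ partition $E$.

Fix one of them, $I$. Then $I\cong IE$. So $I$ is infinite, and it has a first or last element only if $E$ does.

Suppose that $I$ has no last element. If $I_n\le y\in I$, choose $w\in I$ with $p(w)>y$; then $I_{n+1}\le\max\{y,p(y),w\}$. So every $I_n$ is bounded above in $I$, and $I$ has cofinality $\omega$. The same argument applies at the lower end. Thus there is a cofinal and coinitial set $T\subseteq I$ of order type $\bbZ$, $\omega$, $\omega^*$ or $2$.

Let $Z$ be $E$ or $X$. For each $t\in T$ choose a convex copy of $E$ in $\{t\}\times Z$. Take it to be an initial segment if $t$ is first in $I$, and a final segment if $t$ is last. Then $IZ$ is a sum of copies of $E$ indexed by $T$, with an order $M_t$ between the copy at $t$ and the next one.

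Now $IZ$ is convex in $EZ\cong Z$, which embeds convexly in $E$. So $E+M_t+E\cong E$ by \ref{absorb}. Replace each of the chosen copies of $E$ by $E+D+E$, and then replace each resulting block $E+M_t+E$ by $E$. This expresses $IZ$ as an alternating sum of copies of $E$ and $D$ whose pattern depends only on $T$. Hence $IX\cong IE$.

Summing over the intervals $I$ gives $X\cong EX\cong EE\cong E$.
\end{proof}

\end{document}
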